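\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem*{thm}{Informal Statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
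\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Higher-order Fourier analysis of $\F_p^n$ and systems with arbitrarily many linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_1,\ldots,L_m$ be linear forms over $\F_p$ such that the tensor power $L_1^{d+1}$ is not in the span of $L_2^{d+1},\ldots,L_m^{d+1}$. Hatami and Lovett proved that if the system has Cauchy--Schwarz complexity at most $p$, then an average $\E\prod_i f_i(L_i(\X))$ of bounded functions on $\F_p^n$ is at most $\eps$ whenever $\|f_1\|_{U^{d+1}}\le\delta$. In their theorem, and in its later versions, $\delta$ deteriorates as the number of forms grows.

We show that $\delta$ can be chosen \emph{independently of the system}, provided that $f_2,\ldots,f_m$ take values in the convex hull of the $p^r$-th roots of unity for a fixed $r$. This class contains all indicator functions, the phases of all $\F_p$-valued functions and, for $p=2$, all functions with values in $[-1,1]$. The result holds for every prime and implies the theorem of Hatami and Lovett. In place of a bound on the Cauchy--Schwarz complexity it requires only that $L_1^{d+p},\ldots,L_m^{d+p}$ be linearly independent.
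\end{abstract}

\noindent{\sc Keywords:} Gowers uniformity, true complexity, partition rank, dimension-free bounds.

\tableofcontents

\section{Introduction}\label{sec:intro}

Many counting problems in additive combinatorics come down to estimating an average
\begin{equation}\label{eq:avg}
\Lambda(f_1,\ldots,f_m):=\E_{\X\in(\F_p^n)^k}\left[\prod_{i=1}^m f_i(L_i(\X))\right],
\end{equation}
where $L_1,\ldots,L_m$ are linear forms in $k$ variables and the functions $f_i$ map $\F_p^n$ to the complex unit disk $\D$. For indicator functions, \eqref{eq:avg} is the density of a linear configuration. For the phases of functions $F_i:\F_p^n\to\F_p$, it measures the bias of $\sum_iF_i(L_i(\X))$. The usual approach is to split $f_1$ into a structured part and a part with small Gowers uniformity norm~\cite{Gowers}, and to discard the latter. One then has to know which norm to use, and how small it must be.

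Green and Tao~\cite{GTlinear} showed that $|\Lambda|\le\|f_1\|_{U^{s+1}}$, where $s$ is the Cauchy--Schwarz complexity of the system. Gowers and Wolf~\cite{GW1,GW2} discovered that a norm of lower order often suffices, and that the correct order is governed by the tensor powers of the forms. Hatami and Lovett~\cite{HL} refined this to a statement about a single form and a single function.

\begin{thm}[Theorem~\ref{thm:HL}]
Fix a system of Cauchy--Schwarz complexity at most $p$ in which $L_1^{d+1}$ is not spanned by $L_2^{d+1},\ldots,L_m^{d+1}$. For every $\eps>0$ there is a $\delta>0$, depending on the system, such that $\|f_1\|_{U^{d+1}}\le\delta$ implies $|\Lambda|\le\eps$.
\end{thm}

Hatami, Hatami and Lovett~\cite{HHL} extended the theory to small primes, and the cyclic case of the Gowers--Wolf problem was settled by Green and Tao~\cite{GTreg} and Altman~\cite{Altman}. Manners~\cite{Manners18,Manners21} obtained polynomial bounds. He proved that if $L_1^{d+1}$ is not spanned by the other $(d+1)$-th powers, and the $(d+2)$-th powers are linearly independent, then one can take $\delta=\eps^{2^M}$ with $M=O_p(m^3\log m)$.

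The bound of Green and Tao does not see the size of the system: $\delta=\eps$ works for any number of forms. To our knowledge, every earlier argument that reaches the correct order loses this feature. The proofs in~\cite{GW2,HL,HHL} decompose each of the $m$ functions, and the proof in~\cite{Manners21} uses a number of Cauchy--Schwarz steps that grows with $m$. In this article we show that, for a large class of functions, the dependence on the system can be removed altogether. Let $\D_r$ be the convex hull of the $p^r$-th roots of unity.

\begin{thm}[Theorem~\ref{thm:main}]
Suppose that $L_1^{d+1}$ is not spanned by $L_2^{d+1},\ldots,L_m^{d+1}$, and that $L_1^{d+p},\ldots,L_m^{d+p}$ are linearly independent. If $f_2,\ldots,f_m$ take values in $\D_r$, then $\|f_1\|_{U^{d+1}}\le\delta$ implies $|\Lambda|\le\eps$, where $\delta>0$ depends only on $p$, $d$, $r$ and $\eps$.
\end{thm}

The hypotheses cover all nontrivial cases of the theorem of Hatami and Lovett. They also cover, for every prime, all systems whose $(d+1)$-th powers are linearly independent. Already $r=1$ allows all indicator functions $1_A$, all balanced functions $1_A-\E[1_A]$ (up to sign), all phases of $\F_p$-valued functions and, when $p=2$, all functions with values in $[-1,1]$. An arbitrary $\D$-valued function is a combination of four $[0,1]$-valued ones, so the theorem of~\cite{HL} follows on replacing $\eps$ by $4^{-m}\eps$. The theorem also shows that a family of low-degree tests is sound uniformly in the number of queries.

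\begin{thm}[Corollary~\ref{cor:test}]
Suppose that $L_1^{d+1},\ldots,L_m^{d+1}$ are linearly independent, and that $\sum_iF_i(L_i(\X))=0$ with probability at least $1/p+\eps$. Then a nonzero multiple of each $F_i$ has correlation at least $\delta(p,d,\eps)$ with a polynomial of degree at most $d$.
\end{thm}

Our result has two limitations. The proof uses ultralimits and gives no explicit $\delta$, so for a fixed system it does not compete with the bounds of Manners. Also, we do not know whether the dependence on $r$ can be removed, that is, whether $\D_r$ can be replaced by the whole disk. We return to this in Section~\ref{sec:summary}.

The proof has two parts. In the first, all the $F_i$ are polynomials of bounded degree, and we show that $\sum_iF_i(L_i(\X))$ is unbiased as soon as $F_1$ has degree greater than $d$ and high rank. The rank may be far smaller than $m$, and no regularity is assumed of $F_2,\ldots,F_m$, so the orthogonality results of~\cite{HL,HHL} do not apply. We use instead a hidden symmetry of the top derivative of the sum. In the biased case this symmetry forces the top derivatives of almost all the $F_i$ to be built from a bounded stock of common factors, and we can then lower all their degrees at once.

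In the second part we show that if a sum $\sum_iF_i(L_i(\X))$ of arbitrary functions is biased, then the distances of the $F_i$ from polynomials of bounded degree have a bounded \emph{sum}. We then remove the errors from all but boundedly many of the functions. The inverse theorem for the Gowers norms is applied only to the few that remain.

\paragraph{Paper organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:complexity} recalls the notions of complexity and contains the formal statements of our results. Section~\ref{sec:hofa} collects the tools we need from higher-order Fourier analysis. The two parts of the argument occupy Sections~\ref{sec:orth} and~\ref{sec:decomp}, and they are combined in Section~\ref{sec:proof}. Section~\ref{sec:summary} lists what remains open.

\section{Definitions and notations}\label{sec:prelim}

Throughout, $p$ is a fixed prime, $G=\F_p^n$ and $[k]=\{1,\ldots,k\}$. Let $\T=\mathbb{R}/\Z$, $\e(\theta)=e^{2\pi i\theta}$ and $\U_r=p^{-r}\Z/\Z$, so that $\D_r$ is the convex hull of $\e(\U_r)$. We identify $\F_p$ with $\U_1$. The \emph{bias} of a $\T$-valued function $F$ on a finite set is $\bias(F)=|\E[\e(F)]|$. We write $\ip{f,g}=\E[f\overline g]$ and $\Delta_hF(x)=F(x+h)-F(x)$.

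A linear form $L=(\lambda_1,\ldots,\lambda_k)\in\F_p^k$ acts on $V^k$, for any $\F_p$-vector space $V$, by $L(\x)=\sum_j\lambda_jx_j$. For $a\in\F_p^k$ and $h\in G$ put $a\otimes h=(a(1)h,\ldots,a(k)h)\in G^k$, so that $L(a\otimes h)=L(a)h$. We regard the tensor power $L^K$ as the $K$-linear form $L(a_1)\cdots L(a_K)$ on $\F_p^k$. A \emph{system} is a list $\cL=(L_1,\ldots,L_m)$ of distinct linear forms. The \emph{sum along $\cL$} of functions $F_1,\ldots,F_m:G\to\T$ is the function
\[
H(\x)=\sum_{i=1}^mF_i(L_i(\x)),\qquad \x\in G^k.
\]

\begin{definition}[Gowers uniformity norms]
For $f:G\to\C$ and $K\ge1$, with $\mathcal C$ denoting complex conjugation,
\[
\|f\|_{U^K}^{2^K}=\E_{x\in G,\,h\in G^K}\prod_{\omega\in\{0,1\}^K}\mathcal C^{|\omega|}f(x+\omega\cdot h).
\]
\end{definition}

The following two standard inequalities are each proved by $K$ applications of the Cauchy--Schwarz inequality.

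\begin{lemma}\label{lem:CS}
\begin{enumerate}[(i)]
\item If $V_1,\ldots,V_K$ are subgroups of a finite Abelian group $V$ and $F:V\to\T$, then
\[
\bias(F)^{2^K}\le\E_{h_1\in V_1,\ldots,h_K\in V_K}\,\E_{x\in V}\,\e(\Delta_{h_1}\cdots\Delta_{h_K}F(x)).
\]
\item Let $f,b_1,\ldots,b_K$ be complex functions of independent uniform variables $x_1,\ldots,x_K$, where $|b_l|\le1$ and $b_l$ does not depend on $x_l$. If $f=\e(B)$ for a multilinear form $B$, then $|\E[fb_1\cdots b_K]|\le\bias(B)^{1/2^K}$. If $f=g(x_1+\cdots+x_K)$ with $x_l\in G$, then $|\E[fb_1\cdots b_K]|\le\|g\|_{U^K}$.
\end{enumerate}
\end{lemma}

We shall apply (ii) to diagonal forms. For $K\ge2$ and nonzero $\lambda_1,\ldots,\lambda_N\in\F_p$,
\begin{equation}\label{eq:diag}
\bias\Big(\sum_{\mu=1}^N\lambda_\mu x_1(\mu)\cdots x_K(\mu)\Big)=\big(1-(1-1/p)^{K-1}\big)^N\le(1-2^{-K})^N.
\end{equation}

\section{Complexity of a system of linear forms}\label{sec:complexity}

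A system has \emph{Cauchy--Schwarz complexity} at most $s$ if, for each $i$, the forms other than $L_i$ can be divided into $s+1$ classes, none of which has $L_i$ in its span. In that case $|\Lambda(f_1,\ldots,f_m)|\le\|f_1\|_{U^{s+1}}$ for all $\D$-valued functions~\cite{GTlinear}. We work with a weaker, algebraic condition.

\begin{definition}[Independence]
The form $L_i$ is \emph{$K$-isolated} if $L_i^K$ is not in the span of $\{L_j^K:j\ne i\}$. The system is \emph{$K$-independent} if every form is $K$-isolated, that is, if $L_1^K,\ldots,L_m^K$ are linearly independent.
\end{definition}

By duality, $L_i$ is $K$-isolated if and only if there is a tensor $Q\in(\F_p^k)^{\otimes K}$ with $L_i^K(Q)=1$ and $L_j^K(Q)=0$ for all $j\ne i$. We say that $Q$ \emph{isolates} $L_i$. Tensoring $Q$ with a vector $a$ for which $L_i(a)=1$ shows that a $K$-isolated form is also $(K+1)$-isolated.

A system of Cauchy--Schwarz complexity at most $s$ is $(s+1)$-independent, since each form is isolated by a product of $s+1$ vectors. In a $K$-independent system the forms are nonzero and no two are proportional. Hence the random variables $L_i(\X)$ are uniform and pairwise independent.

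\subsection{The true complexity of large systems}

Gowers and Wolf~\cite{GW1} defined the true complexity of a system as the least $d$ for which the $U^{d+1}$ norm controls its averages. By~\cite{GW2,HHL}, this control holds whenever the system is $(d+1)$-independent. The theorem that we strengthen is the following.

\begin{theorem}[Hatami and Lovett~\cite{HL}]\label{thm:HL}
Let $\cL$ have Cauchy--Schwarz complexity at most $p$, let $d\ge0$, and suppose that $L_1$ is $(d+1)$-isolated. For every $\eps>0$ there is a $\delta=\delta(p,\cL,\eps)>0$ such that $|\Lambda(f_1,\ldots,f_m)|\le\eps$ for all $f_1,\ldots,f_m:\F_p^n\to\D$ with $\|f_1\|_{U^{d+1}}\le\delta$.
\end{theorem}

\begin{theorem}[Main theorem]\label{thm:main}
For every prime $p$, all integers $d,r\ge1$ and every $\eps>0$, there is a $\delta=\delta(p,d,r,\eps)>0$ such that the following holds for all $m$, $k$ and $n$. Let $\cL$ be a $(d+p)$-independent system of $m$ forms in $k$ variables in which $L_1$ is $(d+1)$-isolated. If $f_1:\F_p^n\to\D$ satisfies $\|f_1\|_{U^{d+1}}\le\delta$, and $f_2,\ldots,f_m:\F_p^n\to\D_r$, then
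\[
\left|\E_{\X\in(\F_p^n)^k}\left[\prod_{i=1}^mf_i(L_i(\X))\right]\right|\le\eps.
\]
\end{theorem}

\begin{corollary}\label{cor:HL}
If $f_2,\ldots,f_m$ take values in $\D_r$, then Theorem~\ref{thm:HL} holds with $\delta=\delta(p,r,\eps)$.
\end{corollary}

\begin{proof}
The system is $(p+1)$-independent, so Theorem~\ref{thm:main} applies when $1\le d<p$. When $d\ge p$ we have $|\Lambda|\le\|f_1\|_{U^{p+1}}\le\|f_1\|_{U^{d+1}}$. When $d=0$, the variable $L_1(\X)$ is independent of $(L_i(\X))_{i\ge2}$, so $|\Lambda|\le\|f_1\|_{U^1}$.
\end{proof}

In the next statement polynomials are non-classical, as defined in Section~\ref{sec:inverse}.

\begin{corollary}\label{cor:test}
For $d\ge1$ and $\eps>0$ there is a $\delta=\delta(p,d,\eps)>0$ with the following property. Let $\cL$ be $(d+1)$-independent, and let $F_1,\ldots,F_m:\F_p^n\to\F_p$ satisfy $\Pr[\sum_iF_i(L_i(\X))=0]\ge1/p+\eps$. Then there are $\lambda\in\F_p\setminus\{0\}$ and polynomials $P_i$ of degree at most $d$ with $\bias(\lambda F_i-P_i)\ge\delta$ for every $i$.
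\end{corollary}

\begin{proof}
By Fourier inversion, the sum $H$ along $\cL$ satisfies $\bias(\lambda H)>\eps$ for some $\lambda\ne0$. Theorem~\ref{thm:main}, with $L_i$ in the role of $L_1$, bounds $\|\e(\lambda F_i)\|_{U^{d+1}}$ from below. Now apply Theorem~\ref{thm:TZ}(i) below.
\end{proof}

The dependence on $p$ in Theorem~\ref{thm:main} is necessary. Manners~\cite{Manners18} found, for arbitrarily large $p$, a $2$-independent system of six forms and bounded functions with $|\Lambda|\ge10^{-12}$ and $\|f_1\|_{U^2}\le p^{-1/8}$. The next example shows that $\Lambda$ can be large even when arbitrarily many of the functions are far from being phases of degree at most $d$.

\begin{example}
Let $p$ divide $N$, and consider the $2$-independent system of the $N^2$ forms $x_j+y_{j'}$ with $j,j'\in[N]$. For $F(z)=z(1)z(2)$ we have
\[
\sum_{j,j'}F(x_j+y_{j'})=x(1)y(2)+x(2)y(1),\qquad\text{where } x=\sum_jx_j,\quad y=\sum_{j'}y_{j'}.
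\]
The bias of this sum is $p^{-2}$ for every such $N$.
\end{example}

\section{Higher-order Fourier analysis}\label{sec:hofa}

\subsection{Inverse theorems}\label{sec:inverse}

A function $F:G\to\T$ is a \emph{polynomial of degree at most $K$} if all its $(K+1)$-fold derivatives $\Delta_{h_0}\cdots\Delta_{h_K}F$ vanish. We then call $\e(F)$ a \emph{phase of degree at most $K$}. The zero function has degree $-1$. If $\deg F\le K$ and $K\ge1$, then
\[
\partial^KF(h_1,\ldots,h_K):=\Delta_{h_1}\cdots\Delta_{h_K}F
\]
is a symmetric $K$-linear form with values in $\F_p$. Lemma~\ref{lem:CS}(i) gives
\begin{equation}\label{eq:top}
\bias(F)^{2^K}\le\bias(\partial^KF)=\|\e(F)\|_{U^K}^{2^K}.
\end{equation}
We also recall that $|\ip{f,\e(P)}|\le\|f\|_{U^K}$ whenever $\deg P<K$.

\begin{theorem}[Tao and Ziegler~{\cite[Theorems 1.11 and 1.20]{TZ}}; see also~\cite{BTZ}]\label{thm:TZ}
For $K\ge1$ and $\eps>0$ there is a $C=C(p,K,\eps)$ such that the following hold.
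\begin{enumerate}[(i)]
\item If $f:G\to\D$ and $\|f\|_{U^K}\ge\eps$, then $|\ip{f,\e(P)}|\ge1/C$ for some polynomial $P$ of degree less than $K$.
\item If $\deg F\le K$ and $\bias(\partial^KF)\ge\eps$, then $F$ is a function of at most $C$ polynomials of degree less than $K$.
\end{enumerate}
\end{theorem}

A polynomial of degree less than $K$ takes its values in a coset of $\U_K$~\cite[Lemma 1.7]{TZ}. By Fourier expansion on $\U_K^C$, a $\D$-valued function of $C$ such polynomials is therefore a linear combination of at most $p^{KC}$ phases of degree less than $K$, with coefficients in $\D$. The usual energy increment turns part (i) into a decomposition theorem; see for example~\cite[Section 2]{HHL}.

\begin{theorem}[Decomposition theorem]\label{thm:decomp}
For $f:G\to\D$, $K\ge1$ and $\eps>0$, there are $O_{p,K,\eps}(1)$ polynomials of degree less than $K$ such that the conditional expectation $g$ of $f$ given their values satisfies $\|f-g\|_{U^K}\le\eps$.
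\end{theorem}

The \emph{partition rank} of a multilinear form is the least number of terms needed to write it as a sum of products of two multilinear forms in complementary nonempty sets of variables. A nonzero linear form has infinite partition rank.

\begin{theorem}[Bias and partition rank]\label{thm:prank}
A $K$-linear form of partition rank $\rho$ has bias at least $p^{-\rho}$~\cite{KZ1,Lovett}. A $K$-linear form of bias at least $\eps>0$ has partition rank $O_{p,K,\eps}(1)$~\cite{BL,Janzer,Milicevic}.
\end{theorem}

\subsection{Limit objects}\label{sec:limit}

We argue with a sequence of putative counterexamples, indexed by $\nu\in\mathbb N$. Fix a non-principal ultrafilter on $\mathbb N$, and say \emph{almost all $\nu$} for a set in the ultrafilter. A \emph{limit object} (a number, space, function, system, index, and so on) is a sequence of such objects. Two sequences are identified if they agree for almost all $\nu$. Operations are performed termwise, and an assertion about limit objects is meant to hold for almost all $\nu$. In particular, if a property holds for every limit index $i$ in a limit set, then for almost all $\nu$ it holds for all indices in that set.

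We write $\lim$ for the limit along the ultrafilter. A limit number $c$ is \emph{negligible} if $\lim|c|=0$, \emph{bounded} if $\lim|c|<\infty$, and \emph{unbounded} otherwise. A limit function is \emph{unbiased} if its bias is negligible, and \emph{biased} otherwise. Thus a limit multilinear form is biased if and only if its partition rank is bounded.

\emph{Fixed} means independent of $\nu$, and a \emph{finite} sum or family of limit objects has a fixed number of terms. Degrees, and orders of multilinear forms, are always fixed, while $m$, $k$ and $n$ may be unbounded. If for each fixed $N$ an assertion about $N$ holds, then it holds for some unbounded $N$: at index $\nu$, take the largest valid $N\le\nu$. We refer to this as \emph{diagonalization}.

\subsection{Expansions in generators}\label{sec:gen}

Let $V_1,\ldots,V_w$ be limit vector spaces over $\F_p$, with $w$ fixed. For a \emph{multidegree} $\alpha\in\{0,\ldots,p-1\}^w$, let $\cR_\alpha$ be the $\F_p$-vector space of limit polynomials (in the classical sense) on $V_1\times\cdots\times V_w$ that are homogeneous of degree $\alpha_l$ in the $l$-th variable for each $l$. Put $|\alpha|=\sum_l\alpha_l$ and $\alpha!=\prod_l\alpha_l!$, which is nonzero in $\F_p$.

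The \emph{polarization} $\pol P$ of $P\in\cR_\alpha$ is the $|\alpha|$-linear form obtained by taking $\alpha_l$ derivatives in directions from $V_l$, for each $l$. If we set the $\alpha_l$ arguments from $V_l$ equal, for each $l$, we recover $\alpha!\,P$.

For $\alpha\ne0$, call an element of $\cR_\alpha$ \emph{decomposable} if it is a finite sum of products $PP'$ with $P\in\cR_\beta$, $P'\in\cR_{\alpha-\beta}$ and $\beta\notin\{0,\alpha\}$. Choose a basis for a complement of the decomposable elements, and call its members the \emph{generators} of multidegree $\alpha$. From now on, a \emph{monomial} is a product of generators, which are its \emph{factors}.

The next lemma is a limit form of the polynomial regularity lemma of Green and Tao~\cite{GTdist}. The idea of viewing an ultraproduct of polynomial rings as a free algebra comes from Erman, Sam and Snowden~\cite{ESS}.

\begin{lemma}\label{lem:free}
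\begin{enumerate}[(i)]
\item At a uniformly random point, the joint distribution of finitely many distinct generators differs negligibly from the uniform distribution.
\item The monomials of multidegree $\alpha$ form a basis of $\cR_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to show that a nontrivial linear combination $P$ of generators is unbiased. Let $P_\alpha$ be a nonzero homogeneous component of $P$ with $|\alpha|$ maximal. The derivatives that define $\pol P_\alpha$ annihilate all other components. So if $P$ is biased, then $\pol P_\alpha$ is biased by Lemma~\ref{lem:CS}(i), and hence has bounded partition rank. Setting arguments equal shows that $P_\alpha$ is decomposable, contrary to the choice of the generators.

For (ii), the monomials span $\cR_\alpha$ by induction on $|\alpha|$. Each generator has exponent less than $p$ in such a monomial. A nontrivial combination of monomials is therefore a nonzero function of the values of the generators, and by (i) all tuples of values are attained.
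\end{proof}

We may thus speak of \emph{the monomials of} a polynomial in $\bigoplus_\alpha\cR_\alpha$. This applies in particular to limit multilinear forms, for which every $\alpha_l$ is $1$. The \emph{type} of a product of multilinear forms in disjoint nonempty sets of variables is the partition formed by these sets. Expanding each form in such a product gives the following fact, which is closely related to a theorem of Karam~\cite{Karam} on ranks defined by several families of partitions.

\begin{observation}\label{obs:type}
If a limit multilinear form is written as a finite sum of products, then the type of each of its monomials refines the type of one of these products.
\end{observation}

\section{Strong orthogonality for many forms}\label{sec:orth}

In this section we treat polynomial phases. All systems, spaces and functions are limit objects.

Suppose that $F_1,\ldots,F_m$ have degree at most $K$, where $K\ge2$, and let $H$ be their sum along $\cL$. Put $B_i=\partial^KF_i$, and consider the multilinear form in $2K$ variables
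\begin{equation}\label{eq:M}
M(a_1,\ldots,a_K,h_1,\ldots,h_K):=\partial^KH(a_1\otimes h_1,\ldots,a_K\otimes h_K)=\sum_{i=1}^mL_i(a_1)\cdots L_i(a_K)\,B_i(h_1,\ldots,h_K).
\end{equation}
The right-hand side is unchanged if we permute the $a_l$ and leave the $h_l$ in place. This symmetry has a strong consequence.

\begin{lemma}\label{lem:many}
If $H$ is biased, then every monomial of $M$ has at least $K+2$ factors.
\end{lemma}

This conclusion survives contraction with an isolating tensor, however complicated that tensor may be. It therefore yields information on the individual forms $B_i$.

\begin{lemma}\label{lem:common}
Suppose that $H$ is biased.
\begin{enumerate}[(i)]
\item If $L_i$ is $K$-isolated, then $B_i$ is biased.
\item Let $\cL$ be $u$-independent, where $u\le K$. Then there are a set $S\subseteq[m]$ of bounded size and a finite family $\cB$ of multilinear forms of positive order on $G$ with the following property. For $i\notin S$, the form $B_i$ is a sum of products of multilinear forms in disjoint sets of variables, and each product contains at least $K+2-u$ forms from $\cB$.
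\end{enumerate}
\end{lemma}

The next two lemmas let us eliminate the common forms in $\cB$ while keeping $F_1$ of high rank. The first is a variant of the universality of forms of high rank, due to Kazhdan and Ziegler~\cite{KZ2}.

\begin{lemma}\label{lem:subspace}
Let $B$ be an unbiased $t$-linear form on $G$, where $t\ge2$, and let $\cB$ be a finite family of multilinear forms of positive order on $G$. There are an unbounded $N$ and linear maps $A_1,\ldots,A_t:\F_p^N\to G$ such that
\begin{enumerate}[(i)]
\item $B(A_1x_1,\ldots,A_tx_t)=\sum_{\mu=1}^Nx_1(\mu)\cdots x_t(\mu)$;
\item for each $l_0\in[t]$, every form in $\cB$ vanishes when all its arguments lie in $\sum_{l\ne l_0}\operatorname{im}A_l$.
\end{enumerate}
\end{lemma}

Given such maps, let $W=W_1\oplus\cdots\oplus W_t$ with $W_l=\F_p^N$, and let $A:W\to G$ be the linear map that equals $A_l$ on $W_l$. Call $(K_1,\ldots,K_t)$ \emph{admissible} if each $K_l$ lies in $\{1,p,2p-1,3p-2,\ldots\}$.

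\begin{lemma}\label{lem:homog}
Let $F_1,\ldots,F_m$ be polynomials on $G$ whose sum along $\cL$ is biased. Then there are polynomials $F_1',\ldots,F_m'$ on $W$ whose sum along $\cL$ is biased, with $\deg F_i'\le\deg F_i$ and with the following property. Let $K\ge\max(1,\deg F_i)$, and let $x_1,\ldots,x_K$ consist of $K_l$ vectors from $W_l$ for each $l$. Then
\[
\partial^KF_i'(x_1,\ldots,x_K)=
\begin{cases}
\partial^KF_i(Ax_1,\ldots,Ax_K)&\text{if $(K_1,\ldots,K_t)$ is admissible,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

The four lemmas are proved in Section~\ref{sec:lemmas}. Together they give the polynomial case of the main theorem.

\begin{proposition}[Strong orthogonality]\label{prop:poly}
Let $d\ge1$, and let $\cL$ be a $(d+p)$-independent system in which $L_1$ is $(d+1)$-isolated. Fix $K\ge t\ge d+1$. Suppose that $\deg F_1\le t$, that $\partial^tF_1$ is unbiased, and that $\deg F_i\le K$ for all $i$. Then the sum $H$ of $F_1,\ldots,F_m$ along $\cL$ is unbiased.
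\end{proposition}

\begin{proof}
We use induction on $K$. The case $K=t$ is Lemma~\ref{lem:common}(i). Let $K>t$, put $u=d+p$, and suppose that $H$ is biased.

If $K\not\equiv t\pmod{p-1}$, let $\cB=\emptyset$. Otherwise $K\ge t+p-1\ge u$, and we take $S$ and $\cB$ from Lemma~\ref{lem:common}(ii). In this second case every $B_i$ is biased, by Lemma~\ref{lem:common}(i). By Theorem~\ref{thm:TZ}(ii), for each $i\in S\setminus\{1\}$ the function $\e(F_i)$ is a finite linear combination of phases of degree less than $K$, with coefficients in $\D$. As $S$ is bounded, we can replace these $F_i$ by polynomials of degree less than $K$ and keep $H$ biased. This does not affect $B_i$ for $i\notin S$, and $B_1=0$ already. So we may assume that $B_i=0$ for all $i\in S$.

Apply Lemma~\ref{lem:subspace} to $\partial^tF_1$ and $\cB$, and let $F_1',\ldots,F_m'$ be given by Lemma~\ref{lem:homog}. On $W_1\times\cdots\times W_t$ the form $\partial^tF_1'$ is diagonal of unbounded size. Fix the components of its $l$-th argument outside $W_l$, for each $l$. Lemma~\ref{lem:CS}(ii) and \eqref{eq:diag} then show that $\partial^tF_1'$ is unbiased.

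We claim that $\partial^KF_i'=0$ for every $i$. By multilinearity, it suffices to consider arguments as in Lemma~\ref{lem:homog} with $(K_1,\ldots,K_t)$ admissible. These exist only if $K\equiv t\pmod{p-1}$, and we may assume that $i\notin S$. Since $K>t$, some $K_l$ is at least $p$. Let $l_0$ be any other index. Then
\[
K-K_{l_0}\ge p+t-2\ge u-1,\qquad\text{so}\qquad K+2-u>K_{l_0}.
\]
Hence each of the products that make up $B_i(Ax_1,\ldots,Ax_K)$ contains a form from $\cB$ that receives none of the $K_{l_0}$ arguments coming from $W_{l_0}$. That form vanishes by Lemma~\ref{lem:subspace}(ii), which proves the claim.

Thus every $F_i'$ has degree less than $K$, and their sum along $\cL$ is biased. This contradicts the induction hypothesis.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:many},~\ref{lem:common},~\ref{lem:subspace} and~\ref{lem:homog}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
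By \eqref{eq:top} and Theorem~\ref{thm:prank}, the form $\partial^KH$ has bounded partition rank. Hence $M$ is a finite sum of products of two forms, and in each product no pair $\{a_l,h_l\}$ is separated. By symmetry, for each permutation $\sigma$ of $[K]$ there is also such an expression in which no pair $\{a_{\sigma(l)},h_l\}$ is separated.

Fix a monomial of $M$. Let $\Gamma_\sigma$ be the multigraph whose vertices are its factors, and whose $l$-th edge joins the factor containing $a_{\sigma(l)}$ to the factor containing $h_l$. Loops are allowed and count as cycles. By Observation~\ref{obs:type}, every $\Gamma_\sigma$ is disconnected. Choose $\sigma$ to minimize the number of components.

Suppose that an edge $(a,h)$ lies on a cycle. Every vertex meets an edge, so there is an edge $(a',h')$ in another component. After deleting these two edges the first component is still connected. The second falls into at most two pieces, each containing $a'$ or $h'$. Inserting the edges $(a,h')$ and $(a',h)$ therefore merges the two components, contradicting the choice of $\sigma$. So $\Gamma_\sigma$ is a forest with $K$ edges and at least two components, and it has at least $K+2$ vertices.
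\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:common}]
(i) At most $K$ factors of a monomial involve the variables $a_l$. By Lemma~\ref{lem:many}, at least two factors involve only the variables $h_l$. Contract the variables $a_1,\ldots,a_K$ in \eqref{eq:M} with a tensor isolating $L_i$. This turns $M$ into $B_i$, and each monomial into a form of partition rank at most one. So $B_i$ has bounded partition rank.

(ii) Let $\cB$ consist of the generators that occur in $M$ and involve none of the $a_l$. Consider also the generators that occur in $M$ and are linear forms in a single variable $a_l$. Regard them as forms on $\F_p^k$, and let $S$ be the set of $i$ for which $L_i$ lies in their span. This set has bounded size.

Let $i\notin S$ be a limit index. Contracting $a_1,\ldots,a_u$ with a tensor isolating $L_i$ gives a finite sum
\begin{equation}\label{eq:contract}
L_i(a_{u+1})\cdots L_i(a_K)\,B_i(h_1,\ldots,h_K)=\sum_{\mathfrak m}\mathfrak m'\,C_{\mathfrak m}.
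\end{equation}
Here $\mathfrak m$ runs over the monomials of $M$, the monomial $\mathfrak m'$ is the product of those factors of $\mathfrak m$ that avoid $a_1,\ldots,a_u$, and $C_{\mathfrak m}$ is a multilinear form in the remaining variables (or a scalar). Each $\mathfrak m'$ has at least $K+2-u$ factors.

Since $i\notin S$, for each $l>u$ the expansion of $L_i(a_l)$ contains a generator $\gamma_l$ that does not occur in $M$. Expand both sides of \eqref{eq:contract} in monomials, and extract the coefficient of $\gamma_{u+1}\cdots\gamma_K$, which is a form in $h_1,\ldots,h_K$. On the left we get a nonzero multiple of $B_i$. On the right, a term in which $\mathfrak m'$ involves some $a_l$ contributes nothing, because the factor of $\mathfrak m'$ containing $a_l$ is not $\gamma_l$. Every other term contributes a multiple of $\mathfrak m'$, all of whose factors lie in $\cB$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subspace}]
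By diagonalization we may take $N$ fixed. Choose the columns $g_{l,\mu}\in G$ of the maps $A_l$ uniformly and independently. Let $\mathcal E$ be the event that (ii) holds. It is the common zero set of finitely many homogeneous polynomials $P$ of positive degree in the columns. Its indicator $\prod_P(1-P^{p-1})$ has bounded degree and is nonzero at the origin. By the Schwartz--Zippel lemma for $\F_p$, the probability of $\mathcal E$ is not negligible. Note also that $\mathcal E$ is an intersection of $t$ events, the $l$-th of which does not depend on $A_l$.

Let $c:[N]^t\to\F_p$ be nonzero at $(\mu_1^*,\ldots,\mu_t^*)$, and consider
\[
\E\Big[1_{\mathcal E}\cdot\e\Big(\sum_{\mu_1,\ldots,\mu_t}c(\mu_1,\ldots,\mu_t)B(g_{1,\mu_1},\ldots,g_{t,\mu_t})\Big)\Big].
\]
Fix all columns except $g_{1,\mu_1^*},\ldots,g_{t,\mu_t^*}$. Only one term of the sum involves all of these, so by Lemma~\ref{lem:CS}(ii) the expectation is at most $\bias(B)^{1/2^t}$ in absolute value. This is negligible. By Fourier inversion, the array $(B(g_{1,\mu_1},\ldots,g_{t,\mu_t}))$ takes every possible value somewhere on $\mathcal E$, including the value required in (i).
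\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:homog}]
Every function $\F_p\to\F_p$ is a polynomial of degree less than $p$, and taking its linear coefficient is a linear functional. Hence there is a function $c:\F_p\to\F_p$ such that $\sum_zc(z)z^j$ equals $1$ for $j\in\{1,p,2p-1,\ldots\}$ and $0$ for all other $j\ge0$. Form a finite list $z^1,\ldots,z^J$ of elements of $\F_p^t$ in which the multiplicity of each $z$ is congruent to $\prod_lc(z_l)$ modulo $p$. Let $A_z:W\to G$ be the linear map that equals $z_lA_l$ on $W_l$.

For $\y_1,\ldots,\y_J\in G^k$ define
\[
F_i'(x)=\sum_{j=1}^JF_i\big(A_{z^j}x+L_i(\y_j)\big).
\]
Then $\deg F'_i\le\deg F_i$. For arguments as in the lemma,
\[
\partial^KF_i'(x_1,\ldots,x_K)=\partial^KF_i(Ax_1,\ldots,Ax_K)\prod_{l=1}^t\sum_{z\in\F_p}c(z)z^{K_l},
\]
which is the required formula. The sum of the $F_i'$ along $\cL$ is $H'(\x)=\sum_jH(A_{z^j}\x+\y_j)$, where $A_z$ acts on each coordinate of $\x$. For every $\x$, the average of $\e(H'(\x))$ over all choices of the $\y_j$ is $(\E[\e(H)])^J$. So some choice gives $\bias(H')\ge\bias(H)^J$.
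\end{proof}

\section{A decomposition theorem for many functions}\label{sec:decomp}

We now turn to arbitrary $\U_r$-valued functions. Throughout this section $u$ and $r$ are fixed, $\cL$ is a $u$-independent limit system, and the $F_i$ are limit functions. We prove two propositions.

\begin{proposition}[Summable errors]\label{prop:close}
Suppose that the sum of $F_1,\ldots,F_m:G\to\U_r$ along $\cL$ is biased. Then there are a fixed $K\ge1$ and polynomials $P_i$ of degree less than $K$ such that $\sum_{i=1}^m\Pr[F_i\ne P_i]$ is bounded.
\end{proposition}

\begin{proposition}[Removing the errors]\label{prop:remove}
Let $f_1:G\to\D$, and let $f_i=\e(F_i)$ for $i\ge2$. Suppose that $\Lambda(f_1,\ldots,f_m)$ is not negligible, and that $\sum_{i\ge2}\Pr[F_i\ne P_i]$ is bounded, where the $P_i$ have degree less than a fixed $K$. Then there is a set $S\ni1$ of bounded size such that $\Lambda$ is still not negligible after $f_i$ is replaced by $\e(P_i)$ for every $i\notin S$.
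\end{proposition}

\subsection{Functions on a space of fixed dimension}

We begin with the case $G=\F_p^w$, where $w$ is fixed. Regrouping the coordinates of $G^k$, we write the sum along $\cL$ as
\[
H(y_1,\ldots,y_w)=\sum_{i=1}^mF_i(L_i(y_1),\ldots,L_i(y_w)),\qquad y_1,\ldots,y_w\in\F_p^k.
\]
It is essential that the thresholds in the next two lemmas do not depend on $w$.

\begin{lemma}\label{lem:fixed1}
For $0<\eta<1$ there is a $K_0(\eta)$, depending only on $p$, $u$ and $\eta$, with the following property. If $F_1,\ldots,F_m:\F_p^w\to\F_p$, and unboundedly many of them have degree at least $K_0(\eta)$, then $\lim\bias(H)\le\eta$.
\end{lemma}

\begin{proof}
Fix $N\ge3$ with $(1-2^{-u})^{N/2^u}\le\eta$, and let $K_0=p^3u^2N$. Write $F_i(x)=\sum_\beta c_{i,\beta}\prod_lx(l)^{\beta_l}$, where $\beta\in\{0,\ldots,p-1\}^w$. Then
\[
H=\sum_\beta H_\beta,\qquad H_\beta=\sum_ic_{i,\beta}\prod_lL_i(y_l)^{\beta_l}\in\cR_\beta.
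\]
Call $\beta$ \emph{heavy} if $c_{i,\beta}\ne0$ for unboundedly many $i$. Some heavy $\beta$ has $|\beta|\ge K_0$. Choose a heavy $\alpha$ that maximizes $\sum_l\alpha_l^2$, and put $\kappa=|\alpha|$. Then $\kappa\ge K_0/p=p^2u^2N$. If $\beta$ is not heavy, then $H_\beta$ is a finite sum of products of linear forms. Hence
\begin{equation}\label{eq:max}
\text{a monomial of $H$ with a nonlinear factor has a multidegree $\beta$ with }\sum_l\beta_l^2\le\sum_l\alpha_l^2.
\end{equation}

\medskip\noindent\emph{Step 1: a monomial with few factors.}
Consider the symmetric $\kappa$-linear form $R=\sum_ic_{i,\alpha}L_i^\kappa$ in variables $a_1,\ldots,a_\kappa$. We claim that $R$ has a monomial with at most $u$ factors.

Otherwise, every monomial of $R$ has a factor that avoids $a_1,\ldots,a_u$. By Lemma~\ref{lem:free}(i), these finitely many factors vanish simultaneously on a non-negligible fraction of the points $(a_{u+1},\ldots,a_\kappa)$. At such a point
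\[
\sum_ic_{i,\alpha}L_i(a_{u+1})\cdots L_i(a_\kappa)\,L_i^u=0.
\]
By $u$-independence, $L_i(a_{u+1})\cdots L_i(a_\kappa)=0$ for each of the unboundedly many $i$ with $c_{i,\alpha}\ne0$. But the events $L_i(a_{u+1})\cdots L_i(a_\kappa)\ne0$ are pairwise independent, and each has probability $(1-1/p)^{\kappa-u}$. By Chebyshev's inequality, the probability that none occurs is negligible. This proves the claim.

Let $j\le u$ be the least number of factors in a monomial of $R$. Fix such a monomial, with type $\pi_0$ and part sizes $\kappa_1\ge\cdots\ge\kappa_j$. Note that $\kappa_1\ge\kappa/u$.

\medskip\noindent\emph{Step 2: all splittings occur.}
Suppose that $\alpha=\alpha^1+\cdots+\alpha^j$, where the $\alpha^\sigma$ are multidegrees with $|\alpha^\sigma|=\kappa_\sigma$. We claim that $H_\alpha$ has a monomial with exactly $j$ factors, of multidegrees $\alpha^1,\ldots,\alpha^j$.

Label $\alpha_l$ of the variables of $R$ by $l$, for each $l$, so that $\pol H_\alpha=\alpha!\,R$. Every set of these variables now has a multidegree. Let $\pi$ be a partition of them into parts of multidegrees $\alpha^1,\ldots,\alpha^j$. Permuting the variables in the expansion of $R$ gives another expression for $R$ as a sum of products, each with at least $j$ parts. Apply Observation~\ref{obs:type} to this expression, for a permutation taking $\pi$ to $\pi_0$. One of the products must have type exactly $\pi_0$, so $R$ has a monomial of type $\pi$.

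Since $H_\alpha$ is obtained from $R$ by setting variables equal, each of its monomials has at least $j$ factors. By the Leibniz rule, the polarization of such a monomial is a sum of products whose parts have the same multidegrees as its factors. By Observation~\ref{obs:type}, $\pi$ refines the type of one of these products. That type has at least $j$ parts, so it equals $\pi$, and the claim follows.

\medskip\noindent\emph{Step 3: a diagonal form inside $H$.}
Write $H$ as a polynomial $\Gamma$ in finitely many generators. By Lemma~\ref{lem:free}(i) we have $\lim\bias(H)=\bias(\Gamma)$, where the generators are now treated as independent uniform variables in $\F_p$.

If $j=1$, some generator of multidegree $\alpha$ is itself a monomial of $H$. By \eqref{eq:max} it divides no other monomial of $H$, so $\bias(\Gamma)=0$.

Let $j\ge2$. At least $\kappa/p^2$ coordinates of $\alpha$ share the same positive value. Among them choose distinct \emph{reserved} coordinates $l(\sigma,\mu)$, for $2\le\sigma\le j$ and $\mu\in[N]$. Their total degree is at most $puN\le\kappa_1$. So there is a splitting $\alpha=\alpha^1+\cdots+\alpha^j$ with $|\alpha^\sigma|=\kappa_\sigma$ in which $\alpha^2,\ldots,\alpha^j$ vanish on the reserved coordinates. For $\sigma\ge2$ pick a coordinate $l(\sigma)$ at which $\alpha^\sigma$ is positive. With $\mathbf e_l$ denoting the unit vectors, put
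\[
\alpha^{\sigma,\mu}=\alpha^\sigma-\mathbf e_{l(\sigma)}+\mathbf e_{l(\sigma,\mu)}\quad(2\le\sigma\le j),\qquad\alpha^{1,\mu}=\alpha-\sum_{\sigma\ge2}\alpha^{\sigma,\mu}.
\]
These are $jN$ multidegrees. They are distinct, as one sees on the reserved coordinates, using $N\ge3$. By Step 2, for each $\mu$ there is a monomial $g_{1,\mu}\cdots g_{j,\mu}$ of $H$, with coefficient $\lambda_\mu\ne0$, in which $g_{\sigma,\mu}$ has multidegree $\alpha^{\sigma,\mu}$.

Suppose that a monomial of $H$ is divisible by $g_{1,\mu_1}\cdots g_{j,\mu_j}$. Its multidegree is coordinatewise at least
\[
\beta=\alpha+\sum_{\sigma\ge2}\big(\mathbf e_{l(\sigma,\mu_\sigma)}-\mathbf e_{l(\sigma,\mu_1)}\big).
\]
As $\alpha$ is constant on the reserved coordinates, $\sum_l\beta_l^2=\sum_l\alpha_l^2+2|\{\sigma:\mu_\sigma\ne\mu_1\}|$. The factor $g_{1,\mu_1}$ is nonlinear. So \eqref{eq:max} forces $\mu_1=\cdots=\mu_j$, and the monomial has no further factors. Therefore
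\[
\Gamma=\sum_{\mu=1}^N\lambda_\mu g_{1,\mu}\cdots g_{j,\mu}+\Gamma_1+\cdots+\Gamma_j,
\]
where $\Gamma_\sigma$ involves none of $g_{\sigma,1},\ldots,g_{\sigma,N}$. Fix the values of all other generators. Lemma~\ref{lem:CS}(ii) and \eqref{eq:diag} give $\bias(\Gamma)\le(1-2^{-j})^{N/2^j}\le\eta$.
\end{proof}

\begin{lemma}\label{lem:fixedr}
For $0<\eta<1$ there is a $K=K(p,u,r,\eta)\ge1$ with the following property. If $F_1,\ldots,F_m:\F_p^w\to\U_r$, and unboundedly many of them have degree at least $K$, then $\lim\bias(H)\le\eta$.
\end{lemma}

\begin{proof}
We differentiate until the functions become $\F_p$-valued. The identity $(1+\Delta_h)^p=1$ gives
\[
\Delta_h^p=-p\Delta_h\big(1+\Delta_hq(\Delta_h)\big)
\]
for some integer polynomial $q$. On $\U_r$-valued functions it follows that $\Delta_h^{pr}=0$, so every such function on $\F_p^w$ is a polynomial. It follows too that $1+\Delta_hq(\Delta_h)$ is invertible, so $p\Delta_h$ is a multiple of $\Delta_h^2$.

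There are only finitely many functions $\F_p^w\to\U_r$. Let $\mathcal F$ be the set of those that occur unboundedly often among the $F_i$. The set $S=\{i:F_i\notin\mathcal F\}$ has bounded size, and some member of $\mathcal F$ has degree at least $K$. So there is an $h\in\F_p^w$ for which the numbers $\kappa_v=\max_{F\in\mathcal F}\deg\Delta_h^vF$ satisfy $\kappa_1\ge K-1$. Also $\kappa_{pr}=-1$. If $K$ is large enough in terms of $p,u,r,\eta$, then there is a $v$ with $1\le v<pr$ and
\[
\kappa_v-b\ge K_0\big(\eta^{2^{b+pr}}\big),\qquad\text{where }b=\kappa_{v+1}+1.
\]
Indeed, otherwise downward induction on $v$ would bound $\kappa_1$.

Put $J=v+b$ and $h_1=\cdots=h_v=h$. Choose $F^*\in\mathcal F$ and $h_{v+1},\ldots,h_J$ such that $\mathcal D=\Delta_{h_1}\cdots\Delta_{h_J}$ satisfies $\deg\mathcal DF^*\ge\kappa_v-b$. For every $F\in\mathcal F$ we have $\Delta_h\mathcal DF=0$ by the definition of $b$. Since $p\mathcal D$ is a multiple of $\Delta_h\mathcal D$, the function $\mathcal DF$ takes values in $\F_p$.

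Choose $a=(a_1,\ldots,a_J)\in(\F_p^k)^J$ uniformly, subject to $L_i(a_1)=0$ for all $i\in S$. Lemma~\ref{lem:CS}(i) gives $\bias(H)^{2^J}\le\E_a[\bias(H_a)]$, where $H_a$ is the sum along $\cL$ of the functions
\[
F_{i,a}=\Delta_{L_i(a_1)h_1}\cdots\Delta_{L_i(a_J)h_J}F_i.
\]
If some $L_i(a_l)$ is zero, and in particular if $i\in S$, then $F_{i,a}=0$. For $\lambda\ne0$, each of $\Delta_{\lambda h_l}$ and $\Delta_{h_l}$ is the other times a sum of translations. So in the remaining cases $F_{i,a}$ is $\F_p$-valued and has the same degree as $\mathcal DF_i$.

Among the forms $L_i$ with $F_i=F^*$, choose unboundedly many that are linearly independent modulo the span of $\{L_i:i\in S\}$. For these forms the events $\prod_lL_i(a_l)\ne0$ are independent, each with probability $(1-1/p)^J$. So for all but a negligible fraction of the $a$, at least half of the expected number occur. Take such an $a$ with $\bias(H_a)$ maximal. Lemma~\ref{lem:fixed1} gives
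\[
\lim\bias(H)^{2^J}\le\lim\bias(H_a)\le\eta^{2^{b+pr}}\le\eta^{2^J}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:close}}

We need the local testability of polynomials. The proof is the majority argument of Alon, Kaufman, Krivelevich, Litsyn and Ron~\cite{AKKLR}, which we recall because our functions take values in $\U_r$.

\begin{lemma}\label{lem:test}
Let $F:G\to\U_r$ and $\rho=\Pr_{x\in G,h\in G^K}[\Delta_{h_1}\cdots\Delta_{h_K}F(x)\ne0]$. Then $\Pr[F\ne P]\le2^{2K+2}\rho$ for some polynomial $P$ of degree less than $K$.
\end{lemma}

\begin{proof}
We may assume that $\rho<2^{-2K-2}$. Put $T_hF(x)=-\sum_{\omega\ne0}(-1)^{|\omega|}F(x+\omega\cdot h)$, where $\omega\in\{0,1\}^K$, so that $\Pr_{x,h}[T_hF(x)\ne F(x)]=\rho$. For every $x$ and random $h,h'$, we have $T_hT_{h'}F(x)=T_hF(x)$ except with probability at most $2^K\rho$. The operators commute, so $T_hF(x)=T_{h'}F(x)$ except with probability at most $2^{K+1}\rho$. Thus the most popular value $P(x)$ of $T_hF(x)$ has probability at least $1-2^{K+1}\rho\ge1/2$. In particular $\Pr[F\ne P]\le2\rho$.

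Given $x\in G$ and $z\in G^K$, choose $h^0,\ldots,h^K\in G^K$ at random, and put $h(\sigma)=h^0+\sum_l\sigma_lh^l$ for $\sigma\in\{0,1\}^K$. Except with probability at most $2^{2K+1}\rho$, we have $P(x+\sigma\cdot z)=T_{h(\sigma)}F(x+\sigma\cdot z)$ for all $\sigma$. In that case
\[
\sum_\sigma(-1)^{|\sigma|}P(x+\sigma\cdot z)=-\sum_{\omega\ne0}(-1)^{|\omega|}\sum_\sigma(-1)^{|\sigma|}F\Big(x+\omega\cdot h^0+\sum_l\sigma_l(z_l+\omega\cdot h^l)\Big).
\]
Each inner sum runs over a uniformly random cube, so all of them vanish except with probability at most $2^K\rho$. The total failure probability is less than $1$. Hence the left-hand side is zero, and $\deg P<K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:close}]
Fix $0<\eta<\lim\bias(H)$, and let $K$ be given by Lemma~\ref{lem:fixedr}. Choose $h\in G^K$ to maximize
\[
s(h)=\sum_{i=1}^m\Pr_x[\Delta_{h_1}\cdots\Delta_{h_K}F_i(x)\ne0].
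\]
By Lemma~\ref{lem:test} it suffices to show that $s(h)$ is bounded. Suppose that it is not.

For $\X\in G^k$ define $F_i^{\X}:\F_p^K\to\U_r$ by $F_i^{\X}(z)=F_i(L_i(\X)+\sum_lz(l)h_l)$. The sum of these functions along $\cL$ is $H^{\X}(y_1,\ldots,y_K)=H(\X+\sum_ly_l\otimes h_l)$. Therefore $\bias(H)\le\E_{\X}[\bias(H^{\X})]$.

The events $\Delta_{h_1}\cdots\Delta_{h_K}F_i(L_i(\X))\ne0$ are pairwise independent, and the $i$-th of them implies $\deg F_i^{\X}\ge K$. By Chebyshev's inequality, at least $s(h)/2$ of them occur for all but a negligible fraction of the $\X$. Take such an $\X$ with $\bias(H^{\X})$ maximal. Lemma~\ref{lem:fixedr} gives $\lim\bias(H)\le\lim\bias(H^{\X})\le\eta$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:remove}}

The errors are supported on very small sets, so we need to know that conditioning on a single value of a typical form has little effect on a polynomial phase.

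\begin{lemma}\label{lem:fibre}
Let $P$ be a limit polynomial of degree at most $K$ on a limit vector space $V$. Let $\pi_1,\pi_2,\ldots$ be limit linear maps on $V$, any finitely many of which are jointly surjective. Let $x_j$ be a point in the range of $\pi_j$. Then $\E[\e(P)\mid\pi_j=x_j]-\E[\e(P)]$ is negligible for all but finitely many $j$.
\end{lemma}

\begin{proof}
We use induction on $K$, the case $K=0$ being trivial. If $\partial^KP$ is biased, then by Theorem~\ref{thm:TZ}(ii) the function $\e(P)$ is a finite combination of phases of lower degree, with bounded coefficients. The induction hypothesis applies to each of them.

Suppose that $\partial^KP$ is unbiased, so that $\E[\e(P)]$ is negligible. We show that the conditional average is negligible for all but at most $K$ values of $j$. Assume that it is not negligible for $j=1,\ldots,K+1$, say. For these $j$, the restriction of $\partial^KP$ to $\ker\pi_j$ has bounded partition rank, by \eqref{eq:top} and Theorem~\ref{thm:prank}. Joint surjectivity gives a decomposition $V=V_0\oplus\cdots\oplus V_{K+1}$ in which $\ker\pi_j$ is the sum of all summands other than $V_j$. For $I\subseteq[K+1]$ let $\rho_I$ be the projection that deletes the summands indexed by $I$. Then
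\[
\sum_{I\subseteq[K+1]}(-1)^{|I|}\,\partial^KP(\rho_Iv_1,\ldots,\rho_Iv_K)=0.
\]
Indeed, we may assume that each $v_l$ lies in a single summand. Some $V_j$ with $j\ge1$ is then unused, and the terms cancel in pairs. Every term with $I\ne\emptyset$ has bounded partition rank. Hence so does $\partial^KP$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remove}]
If $m$ is bounded, take $S=[m]$. Otherwise put $\eta_i=\Pr[F_i\ne P_i]$, order the indices so that $\eta_2\ge\eta_3\ge\cdots$, and fix $C\ge\sum_{i\ge2}\eta_i$. Let $2\eps=\lim|\Lambda|$. The numbers $\lim\eta_i$, for fixed $i$, are summable. Fix $m_0\ge1$ with $\sum_{i>m_0}\lim\eta_i<\eps/2$, and let $S=[m_0]$.

By diagonalization there is an unbounded $m_1\le m$ with $\sum_{m_0<i\le m_1}\eta_i<\eps/2$. Replacing $F_i$ by $P_i$ for $m_0<i\le m_1$ changes $\Lambda$ by at most $\eps$. For $i>m_1$ we have $\eta_i\le C/m_1$. So we may assume that $\eta^*=\max_{i\notin S}\eta_i$ is negligible.

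Put $P=\sum_{i\notin S}P_i\circ L_i$ and $g_i=\e(F_i-P_i)\circ L_i-1$. Then $\Lambda=\E[\Psi\Phi]$, where
\[
\Psi=\e(P)\prod_{i\in S}f_i\circ L_i,\qquad\Phi=\prod_{i\notin S}(1+g_i).
\]
We must show that $\E[\Psi]$ is not negligible. Since $|\Phi|=1$, it suffices to show that $\E[\Phi\cdot(\Psi-\E\Psi)]$ is negligible. In what follows all indices lie outside $S$.

Expand $\Phi=\sum_T\prod_{i\in T}g_i$, and group the sets $T$ by their greedy basis, a standard device in matroid theory. The greedy basis of $T$ consists of those $i\in T$ for which $L_i$ is not spanned by the earlier forms in $T$. For a set $I$ indexing linearly independent forms, let $I^+$ be the set of $j\notin I$ such that $L_j$ is spanned by $\{L_i:i\in I,\ i<j\}$. The sets with greedy basis $I$ are exactly those with $I\subseteq T\subseteq I\cup I^+$. Hence
\[
\Phi=\sum_{I\text{ independent}}\Phi_I,\qquad\Phi_I=\prod_{i\in I}g_i\prod_{j\in I^+}(1+g_j).
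\]
The function $\Phi_I$ depends only on $\X_I=(L_i(\X))_{i\in I}$, which is uniform on $G^I$. Since $|1+g_j|=1$, we have $\E|\Phi_I|\le2^{|I|}\eta_I$, where $\eta_I=\prod_{i\in I}\eta_i$ is the \emph{weight} of $I$. The sets of size $J$ have total weight at most $C^J/J!$, and $\sum_J(2C)^J/J!$ converges. It is therefore enough to prove, for each fixed $J\ge1$, that
\begin{equation}\label{eq:levelJ}
\sum_{|I|=J}\big|\E[\Phi_I\cdot(\Psi-\E\Psi)]\big|\quad\text{is negligible.}
\end{equation}

If $Y$ is a space of forms of bounded dimension, then the $J$-sets that are linearly dependent modulo $Y$ have negligible total weight. Indeed, one form in such a set is spanned by $Y$ and the other $J-1$, so this weight is at most $p^{\dim Y+J}\eta^*C^{J-1}$. Thus in \eqref{eq:levelJ} we may restrict to sets $I$ that are independent modulo the span of $\{L_i:i\in S\}$. For these sets $\X_I$ is independent of $Z=(L_i(\X))_{i\in S}$. Consequently
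\[
\big|\E[\Phi_I\cdot(\Psi-\E\Psi)]\big|\le2^J\eta_I\,\E_Z[\theta(I,Z)],
\]
where
\[
\theta(I,z)=\max_x\big|\E[\e(P)\mid Z=z,\ \X_I=x]-\E[\e(P)\mid Z=z]\big|.
\]
If \eqref{eq:levelJ} fails, there are a limit value $z$ and a fixed $\gamma>0$ such that the sets with $\theta(I,z)\ge\gamma$ have non-negligible total weight. By the estimate for dependent sets, we can then choose such limit sets $I_1,I_2,\ldots$ one after another, each independent modulo the forms indexed by $S$ and by the earlier sets. Any finitely many of the maps $\X\mapsto\X_{I_j}$ are jointly surjective on the affine space $\{Z=z\}$. After a translation, this contradicts Lemma~\ref{lem:fibre}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\noindent{\bf Theorem~\ref{thm:main} (restated).} {\sl For all $p$, $d,r\ge1$ and $\eps>0$ there is a $\delta>0$ such that $|\Lambda(f_1,\ldots,f_m)|\le\eps$ whenever $\cL$ is $(d+p)$-independent, $L_1$ is $(d+1)$-isolated, $f_1:\F_p^n\to\D$ satisfies $\|f_1\|_{U^{d+1}}\le\delta$, and $f_2,\ldots,f_m:\F_p^n\to\D_r$.}

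\medskip
Suppose that this fails for some $p,d,r,\eps$. Taking a counterexample for each $\delta=1/\nu$, we obtain a limit system and limit functions such that $\|f_1\|_{U^{d+1}}$ is negligible and $\Lambda$ is not. Every $\D_r$-valued function is a convex combination of functions $\e(F)$ with $F:G\to\U_r$. As $\Lambda$ is multilinear, we may assume that $f_i=\e(F_i)$ with $F_i:G\to\U_r$ for all $i\ge2$.

The function $f_1$ is a combination, with coefficients of modulus one, of four functions with values in $[0,1]\subseteq\D_r$. So there is an $F_1:G\to\U_r$ for which the sum of $F_1,\ldots,F_m$ along $\cL$ is biased. Proposition~\ref{prop:close} provides a fixed $K\ge1$ and polynomials $P_i$ of degree less than $K$ with $\sum_i\Pr[F_i\ne P_i]$ bounded. We now forget $F_1$ and return to the original $f_1$. By Proposition~\ref{prop:remove}, we may assume that $f_i=\e(P_i)$ for all $i$ outside a set $S\ni1$ of fixed size.

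Let $\cH$ be the Hilbert space obtained from the limit functions $G\to\C$ of bounded supremum norm, with inner product $\lim\ip{f,g}$, by factoring out the null vectors and completing. Let $\cH_t$ be the closed span of the limit phases of degree at most $t$. For $i\in S$, regard $\Lambda$ as a linear functional of its $i$-th argument $f$, and write it as $\ip{f,\varphi_i}$. The function $\varphi_i$ is the conjugate of a conditional expectation of the other factors, so it takes values in $\D$. Put $D=|S|-1+K$.

\begin{claim}\label{cl:dual}
Let $i\in S$. Whatever $\D$-valued functions $f_j$ are placed at the other indices $j\in S$, we have $\varphi_i\in\cH_{D-1}$.
\end{claim}

\begin{proof}
Choose vectors $a_1,\ldots,a_D\in\F_p^k$ with $L_i(a_l)=1$ for all $l$, such that each $L_j$ with $j\in S\setminus\{i\}$ vanishes on one of the first $|S|-1$ of them. In \eqref{eq:avg} replace $\X$ by $\X+\sum_la_l\otimes x_l$, and average over $x_1,\ldots,x_D\in G$ with $\X$ held constant. Each factor with $j\in S\setminus\{i\}$ omits one of the variables $x_l$. The polynomial $\sum_{j\notin S}P_j\circ L_j$ has degree less than $K$, so its derivative in the last $K$ directions $a_l\otimes x_l$ vanishes. Expanding this derivative writes the polynomial as a sum of functions that each omit one of the $x_l$. Lemma~\ref{lem:CS}(ii) now gives
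\[
|\ip{f,\varphi_i}|\le\|f\|_{U^D}\qquad\text{for all }f:G\to\C.
\]
For a fixed $\gamma>0$, Theorem~\ref{thm:decomp} provides a conditional expectation $g$ of $\varphi_i$ with $g\in\cH_{D-1}$ and $\|\varphi_i-g\|_{U^D}\le\gamma$. Then $\|\varphi_i-g\|_2^2=\ip{\varphi_i-g,\varphi_i}\le\gamma$. As $\gamma$ is arbitrary, the claim follows.
\end{proof}

Let $i\in S\setminus\{1\}$. Since $\Lambda$ is not negligible, $\varphi_i$ is nonzero in $\cH$. By Claim~\ref{cl:dual} it is not orthogonal to all phases of degree less than $D$. So we can replace $f_i$ by such a phase and keep $\Lambda$ non-negligible. After doing this for each $i\in S\setminus\{1\}$ in turn, all of $f_2,\ldots,f_m$ are phases of degree less than $D$.

\begin{claim}\label{cl:descend}
For these functions, $\varphi_1\in\cH_d$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:dual} it suffices to show that if $\varphi_1\in\cH_t$ with $t\ge d+1$, then $\varphi_1\in\cH_{t-1}$. Let $\psi\in\cH_t$ be the component of $\varphi_1$ orthogonal to $\cH_{t-1}$, and let $F$ be a limit polynomial of degree at most $t$.

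If $\partial^tF$ is biased, then $\e(F)\in\cH_{t-1}$ by Theorem~\ref{thm:TZ}(ii), so $\e(F)$ is orthogonal to $\psi$. If $\partial^tF$ is unbiased, then $\e(F)$ is orthogonal to $\cH_{t-1}$ by \eqref{eq:top}, and to $\varphi_1$ by Proposition~\ref{prop:poly}. So it is again orthogonal to $\psi$. These phases span a dense subspace of $\cH_t$, and therefore $\psi=0$.
\end{proof}

Since $\|f_1\|_{U^{d+1}}$ is negligible, $f_1$ is orthogonal to $\cH_d$. By Claim~\ref{cl:descend}, $\Lambda=\ip{f_1,\varphi_1}$ is negligible. This contradiction proves Theorem~\ref{thm:main}.\qed

\section{Summary and open problems}\label{sec:summary}

We have shown that the Gowers norm of the correct order controls the average \eqref{eq:avg} with a threshold that is independent of the number of forms and the number of variables. The result covers every system in the theorem of Hatami and Lovett, for functions $f_2,\ldots,f_m$ with values in a fixed polygon $\D_r$. We have not been able to prove or disprove the corresponding statement for the whole disk.

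\begin{conjecture}\label{conj:disk}
Theorem~\ref{thm:main} holds for all $f_2,\ldots,f_m:\F_p^n\to\D$, with $\delta=\delta(p,d,\eps)$.
\end{conjecture}

The restriction on the values is used only in Proposition~\ref{prop:close}, through the fact that every function $\F_p^w\to\U_r$ is a polynomial. Without it one meets questions that mix different characteristics. For example, take $p=2$, $d=1$ and $f_i(x)=\e(|x|/3)$, where $|x|$ is the Hamming weight. Conjecture~\ref{conj:disk} then yields an absolute constant $c>0$ such that, for every $2$-independent system over $\F_2$ and uniform $y\in\F_2^k$, the number of $i$ with $L_i(y)=1$ lies in each residue class modulo $3$ with probability at most $1-c$. We do not know how to prove even this.

A second problem is to find the true dependence of $\delta$ on $\eps$ in Theorem~\ref{thm:main}. In particular, can one take $\delta=\eps^C$, as in the theorem of Manners, with $C$ independent of the system?

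\end{document}
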